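\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\X{\mathcal X}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\cube{\mathbf 2}
\def\Kh{\operatorname{Kh}}
\def\Sq{\operatorname{Sq}}
\def\lk{\operatorname{lk}}
\def\diag{\operatorname{diag}}
\def\src{\operatorname{src}}
\def\tgt{\operatorname{tgt}}
\def\KO{\widetilde{KO}}

\begin{document}

\title[Odd Khovanov spectra of split links]
{On the odd Khovanov homotopy type\\[0.2cm] of split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of Sarkar, Scaduto and Stoffregen whether the odd
Khovanov spectrum of a split link can be expressed through the spectra of its
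pieces. We give a formula for it in terms of the unified spectra of the pieces,
and show by an example that their odd spectra do not suffice. The same formula
holds for reduced spectra of connected sums. As an application, we determine
the odd Khovanov spectrum of every alternating link: it is an explicit wedge of
suspended smash powers of $\CP^2$. For a split union of two torus links
$T(2,m)$ and $T(2,n)$ this proves a conjecture of Kar.
\end{abstract}

\maketitle

\section*{Introduction}

Lipshitz and Sarkar \cite{LS} realized the Khovanov homology of a link $L$ as
the cohomology of a spectrum $\X_e(L)=\bigvee_j\X^j_e(L)$, where $j$ is the
quantum grading. Lawson, Lipshitz and Sarkar \cite{LLS} proved that $\X_e$ turns
split unions into smash products. For the odd Khovanov homology of Ozsv\'ath,
Rasmussen and Szab\'o \cite{ORS}, a spectrum $\X_o(L)$ was constructed by Sarkar,
Scaduto and Stoffregen. They asked whether the odd spectrum of a split link can
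be expressed in terms of the spectra of its pieces \cite[\S5.7, (q-6)]{SSS}.

The odd chain complex of a split union is a tensor product, as shown by Putyra
\cite{Pu}. Nevertheless, the spectrum is not a smash product. Sch\"utz's
computation \cite[\S5.2]{Sch}, combined with Rajapakse's identification of the
second Steenrod square \cite{Ra}, gives
\begin{equation}\label{trefoils}
\X_o^{14}\bigl(T(2,3)\sqcup T(2,3)\bigr)\simeq\Sigma^2\CP^2\vee(S^5)^{\vee4},
\end{equation}
although $\X_o(T(2,3))$ is a wedge of spheres. Recently Kar \cite{Kar} showed that
$\X_o^j(T(2,m)\sqcup T(2,n))$ is a wedge of spheres and suspensions of $\CP^2$,
and that for fixed $j-m-n$ the number of the latter stabilizes as $m$ and $n$ grow.
He conjectured that this number always equals the number of suspensions of
$\RP^2\wedge\RP^2$ in the even spectrum.

Here we answer the question for all links. Let $G=\{1,\tau\}$ be the group of
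order two and $\sigma$ its real sign representation. The paper \cite{SSS} provides
spectra $\X_l(L)$ for all $l\ge0$, with $\X_0=\X_e$ and $\X_1=\X_o$, and a
\emph{unified} spectrum $\X_u(L)$ with a free $G$--action. For spectra $Y,Y'$ with
$G$--action, we write $Y\wedge_GY'$ for the homotopy orbits of the diagonal action
on $Y\wedge Y'$. The group $G$ still acts on it through either factor.

\begin{Thm}\label{kunneth}
For any oriented links there is a $G$--equivariant equivalence
$$\X_u(L_1\sqcup L_2)\simeq\X_u(L_1)\wedge_G\X_u(L_2),$$
and for all $l\ge 0$ and $r\ge1$,
$$\X_l(L_1\sqcup\dots\sqcup L_r)\simeq
\Sigma^{-l}\bigl(\X_u(L_1)\wedge\dots\wedge\X_u(L_r)\wedge S^{l\rho}\bigr)_{hG^r},$$
where $\rho=\sigma_1\otimes\dots\otimes\sigma_r$ is the product of the sign
representations of the factors of $G^r$. The same formulas hold for the reduced
spectra of based links, with the split union replaced by the connected sum at the
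base points. In all cases the quantum gradings add.
\end{Thm}

The smash product of the odd spectra is given by the same expression with
$\sigma_1\oplus\dots\oplus\sigma_r$ in place of $l\rho$, desuspended $r$ times.
The difference between the sum and the product of the $\sigma_i$ produces a
correction to the Cartan formula, which we compute for all Steenrod squares in
Corollary \ref{cartan}.

For alternating links the formula can be evaluated completely. Put
\begin{align*}
h_L&=\sum_{i,j}t^iq^j\dim\Kh^{i,j}(L;\Q),\\
b_L&=\sum_{i,j}t^iq^j\dim\bigl(\F_2\otimes\operatorname{Tors}\Kh^{i+1,j}(L;\Z)\bigr),
\end{align*}
where $\Kh$ is the even Khovanov homology. Let $C\eta=\Sigma^{-2}\CP^2$ and
$M=\Sigma^{-1}\RP^2$. Both spectra have their bottom cell in dimension $0$.

\begin{Thm}\label{alternating}
Let $L$ be the split union of non--split alternating links $L_1,\dots,L_r$, and write
$$\prod_{a=1}^r(h_{L_a}+z\,b_{L_a})=\sum_{i,j,k}n_{ijk}\,t^iq^jz^k .$$
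Then $\X_l^j(L)\simeq\bigvee_{i,k}(\Sigma^iY_k)^{\vee n_{ijk}}$. Here
$Y_k=M^{\wedge k}$ if $l$ is even, while for odd $l$
$$Y_{2m}=(C\eta\vee S^1\vee S^1)^{\wedge m},\qquad
Y_{2m+1}=Y_{2m}\vee\Sigma Y_{2m}.$$
In particular, the odd Khovanov spectrum of an alternating link is a wedge of
suspended smash powers of $\CP^2$.
\end{Thm}

The case $l=0$ follows from \cite{LLS}. The case $r=2$ contains Kar's
conjecture, together with a closed formula for the number in question
(Corollary \ref{kar}).

Finally, the unified spectra in Theorem \ref{kunneth} cannot be replaced by the
odd ones, whatever the shape of the formula.

\begin{Thm}\label{negative}
There are non--split alternating links $L$ and $L'$ such that
$\X_o^j(L)\simeq\X_o^j(L')$ for all $j$, but
$\X_o^j(L\sqcup T(2,3))\not\simeq\X_o^j(L'\sqcup T(2,3))$ for some $j$.
\end{Thm}

These two links have different even spectra. We do not know whether the even and
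the odd spectra of the pieces, taken together, determine the odd spectrum of a
split union. We also do not treat the unreduced spectrum of a connected sum.

Section 1 describes all realizations of a signed Burnside functor through one
spectrum with a group action. In Section 2 we compare the signs in the cube of a
connected sum with those in the cubes of the summands, and prove Theorem
\ref{kunneth}. Theorems \ref{alternating} and \ref{negative} are proved in Section 3.

\section{Labelled Burnside functors and their realizations}

\subsection{Labelled correspondences}
Let $\Gamma=G^r$ for some $r$. Since $\Gamma$ is abelian of exponent two, we need
not distinguish left from right actions. For $\Gamma=G=\{\pm1\}$ the following
notions are those of \cite[\S3]{SSS}. Labels in other groups were used by
Stoffregen and Zhang \cite{SZ}.

A \emph{labelled correspondence} between finite sets $X$ and $Y$ is a finite set
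$A$ with maps $\src:A\to X$, $\tgt:A\to Y$ and $\gamma:A\to\Gamma$. Correspondences
are composed by fibre product, and labels are multiplied. Let $\cube^n$ be the
category with objects $\{0,1\}^n$ and with one arrow $u\to v$ whenever $u\ge v$.

\begin{dfn}
A \emph{$\Gamma$--labelled Burnside functor} $F$ on $\cube^n$ consists of finite
sets $F(v)$, labelled correspondences $F(u,v)$ from $F(u)$ to $F(v)$ for $u\ge v$,
and bijections $F(v,w)\circ F(u,v)\to F(u,w)$ which preserve sources, targets and
labels. We require that $F(v,v)$ is the identity and that the bijections are
unital and associative.
\end{dfn}

We use three operations on such functors.

(1) A function $g:\coprod_vF(v)\to\Gamma$ defines a \emph{change of gauge}, which
replaces $\gamma(a)$ by $g(\src a)\,\gamma(a)\,g(\tgt a)$.

(2) A homomorphism $\mu:\Gamma\to\Gamma'$ applied to all labels gives a functor $\mu F$.

(3) If $F_i$ is a $\Gamma_i$--labelled functor on $\cube^{n_i}$ for $i=1,2$, then
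the products of the sets, of the correspondences and of the bijections form a
$(\Gamma_1\times\Gamma_2)$--labelled functor $F_1\times F_2$ on $\cube^{n_1+n_2}$.

\subsection{Realizations}
We recall the construction of \cite[\S5]{LLS} and \cite[\S4]{SSS}, at first ignoring
the labels. View $S^k$ as a $k$--dimensional box modulo its boundary. Given a
correspondence $A$ from $X$ to $Y$, choose for each $a\in A$ a sub--box of the box
indexed by $\src a$, so that the interiors are disjoint. The associated \emph{box map}
$$\phi:\bigvee_XS^k\longrightarrow\bigvee_YS^k$$
rescales the sub--box of $a$ onto the sphere indexed by $\tgt a$, and collapses the
complement of the sub--boxes.

A homotopy coherent cube is a continuous functor from the Boardman--Vogt resolution
$W\cube^n$ to based spaces \cite{Vo}. A \emph{spatial refinement} of $F$ is a
homotopy coherent cube with values $\bigvee_{F(v)}S^k$, in which each morphism over
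$u\to v$ is a box map for $F(u,v)$. The sub--boxes must vary continuously and be
compatible with composition. For large $k$ a refinement exists. It is unique up to
suspension and up to a homotopy which is again made of box maps. The realization of
$F$ is the total cofibre (iterated mapping cone) of this cube, desuspended $k$ times.
It has one cell of dimension $|v|=\sum v_i$ for each element of $F(v)$.

If $\Gamma=G$, the $l$-th signed realization $|F|_l$ is defined in the same way,
except that the sub--boxes labelled $\tau$ are also reflected in the first $l$
coordinates. It does not depend on the refinement either
\cite[\S4 and Remark 4.26]{SSS}.

\begin{dfn}
Fix a spatial refinement of $F$ with the labels ignored, and let $Z$ be a based
$\Gamma$--CW complex. Define a homotopy coherent cube $D_Z$ with values
$\bigvee_{F(v)}S^k\wedge Z$ by replacing each box map $\phi$ with
$$p\wedge z\longmapsto\phi(p)\wedge\gamma(a)z\qquad
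\text{for $p$ in the sub--box of $a$.}$$
Let $|F|(Z)$ be the total cofibre of $D_Z$, desuspended $k$ times, and put
$U(F)=|F|(\Gamma_+)$.
\end{dfn}

These maps are continuous because $\phi$ collapses the boundaries of the
sub--boxes. They are compatible with composition because labels multiply. The same
recipe applies to a homotopy between refinements, so $|F|(Z)$ is independent of
the choice, naturally in $Z$. In particular, $U(F)$ is a finite spectrum built from
free $\Gamma$--cells. An equivalence of spectra with $\Gamma$--action will mean an
equivariant map which is an equivalence of the underlying spectra, or a zigzag of such maps.

\begin{lem}\label{real}
Let $F$ be a $\Gamma$--labelled Burnside functor.
\begin{itemize}
\item[(a)] $|F|(Z)\simeq(U(F)\wedge Z)_{h\Gamma}$, naturally in $Z$.
\item[(b)] A change of gauge does not change $U(F)$.
\item[(c)] If $\mu:\Gamma\to\Gamma'$ is a homomorphism and $Z$ is a $\Gamma'$--complex,
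then $|\mu F|(Z)=|F|(\mu^*Z)$.
\item[(d)] If $\Gamma=G$, then $|F|_l\simeq\Sigma^{-l}|F|(S^{l\sigma})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $D_Z=(D_{\Gamma_+}\wedge Z)/\Gamma$, and total cofibres commute with smash
products and with orbits. The action is free away from the base point, so orbits and
homotopy orbits agree.

(b) On the wedge summand indexed by $x$, let $g(x)$ act on the factor $\Gamma_+$.
This is an equivariant isomorphism between the two cubes.

(c) The two cubes are equal.

(d) Multiply every sub--box of the fixed refinement by the whole box $[-1,1]^l$,
placed in the first $l$ coordinates, and reflect these coordinates if the label is
$\tau$. This is a $(k+l)$--dimensional refinement of the kind that defines $|F|_l$.
As a homotopy coherent cube, it is $D_{S^{l\sigma}}$.
\end{proof}

\subsection{Products}
The next lemma is a labelled version of the product theorem of \cite{LLS}.

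\begin{lem}\label{product}
$U(F_1\times F_2)\simeq U(F_1)\wedge U(F_2)$ as spectra with an action of
$\Gamma_1\times\Gamma_2$.
\end{lem}

\begin{proof}
Choose refinements of $F_1$ and $F_2$. The two projections induce a functor
$W(\cube^{n_1}\times\cube^{n_2})\to W\cube^{n_1}\times W\cube^{n_2}$. Pull back the
smash product of the two refinements along it. The smash product of box maps for
$A_1$ and $A_2$ is the box map for $A_1\times A_2$ in which the sub--box of $(a_1,a_2)$
is the product of those of $a_1$ and $a_2$. Hence we obtain a refinement of
$F_1\times F_2$.

The label of $(a_1,a_2)$ is $(\gamma(a_1),\gamma(a_2))$. So for this refinement the cube
$D_{(\Gamma_1\times\Gamma_2)_+}$ is, equivariantly, the external smash product of the
cubes $D_{(\Gamma_1)_+}$ and $D_{(\Gamma_2)_+}$. Its total cofibre can be computed first
along $\cube^{n_1}$ and then along $\cube^{n_2}$. The smash product preserves homotopy
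cofibres in each variable, which gives the claim.
\end{proof}

\section{The odd Khovanov functor}

\subsection{The odd cube}
We follow \cite{ORS}. Let $D$ be an oriented link diagram with $n$ crossings, of which
$n_+$ are positive and $n_-$ negative. Choose an orientation of the surgery arc at each
crossing. For $v\in\{0,1\}^n$, let $c(v)$ be the number of circles in the resolution
$D_v$, and let $\Lambda(v)$ be the exterior algebra over $\Z$ generated by these circles.
After ordering the circles, it has a basis of monomials. A monomial $x$ of length $|x|$
has bidegree
\begin{equation}\label{grading}
i=|v|-n_-,\qquad j=c(v)-2|x|+|v|+n_+-2n_- .
\end{equation}

An edge $e$ with endpoints $v<u$ gives a map $\partial_e:\Lambda(v)\to\Lambda(u)$. If two
circles merge, $\partial_e$ is the algebra homomorphism that identifies them. If a circle
$a$ splits into $a'$ and $a''$, ordered by means of the oriented arc, then
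$$\partial_ex=(a'-a'')\wedge\tilde x,$$
where $\tilde x$ is obtained from $x$ by substituting $a'$ for $a$.

Put $s(e)=1$ for a split and $s(e)=0$ for a merge. The number of splits on any increasing
path from $0$ to $v$ is
$$s(v)=\tfrac12\bigl(|v|+c(v)-c(0)\bigr),$$
so that $s(e)=s(u)-s(v)$.

To each square face of the cube one assigns a sign $\psi_D$. If the two compositions
around the face are non--zero, they agree up to a sign, and $\psi_D$ is this sign.
Otherwise the face is a \emph{ladybug}: both arcs lie on one circle and their endpoints
alternate. Such a configuration of a circle and two oriented arcs in $S^2$ has one of two
types, X or Y, and $\psi_D$ is $1$ on one type and $-1$ on the other. We make the same
choice as \cite{SSS}; the argument below works for either.

The cochain $\psi_D$ is a cocycle \cite[Lemma 2.1]{ORS}. An \emph{edge assignment} is a
function $\epsilon$ from the edges to $\{\pm1\}$ with $\delta\epsilon=\psi_D$. The maps
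$\epsilon(e)\partial_e$ form a commutative cube, whose total complex is the odd Khovanov
complex.

\subsection{The functor and its spectra}\label{functor}
The $G$--labelled functor $F_D$ of \cite[\S5.1]{SSS} is defined as follows. The set $F_D(v)$
is the monomial basis of $\Lambda(v)$. The correspondence of an edge $e$ is the set of
non--zero matrix entries of $\epsilon(e)\partial_e$. These entries are $\pm1$, and they
serve as labels.

Fix monomials at the top and at the bottom of a square face. Either both composite
correspondences have at most one element between them, or the face is a ladybug and both
have two elements with opposite labels. So there is exactly one bijection between the two
composites that preserves sources, targets and labels. These bijections are coherent, and
they determine $F_D$ up to isomorphism \cite[\S5.1]{SSS}. Consequently,

\smallskip
$(*)$ \emph{$F_D$ is determined by the matrices of the maps $\epsilon(e)\partial_e$. Changing
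the signs of basis elements amounts to a change of gauge.}
\smallskip

The Khovanov spectra are
$$\X_l(L)=\Sigma^{-n_-}|F_D|_l,\qquad\X_u(L)=\Sigma^{-n_-}U(F_D).$$
The second one is the unified spectrum of \cite{SSS}: the cube $D_{G_+}$ is a refinement of
their doubled functor, with the involution that exchanges the two copies of each generator.
All these spectra split according to the quantum grading, and they are link invariants \cite{SSS}.

Now suppose that $D$ has a base point. Let $\widetilde\Lambda(v)$ be the quotient of
$\Lambda(v)$ by the ideal generated by the marked circle $a_*$. It is the exterior algebra
on the unmarked circles, and the maps $\partial_e$ descend to it. Restricting $F_D$ to the
monomials without $a_*$ gives the reduced functor $\widetilde F_D$, and hence the reduced
spectra $\widetilde\X_l$ and $\widetilde\X_u$. The monomials which contain $a_*$ give the same
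functor, by $x\mapsto x\wedge a_*$. Statement $(*)$ holds for $\widetilde F_D$ as well.

We grade $\widetilde F_D$ by \eqref{grading} with $c(v)-1$ in place of $c(v)$. Then
\begin{equation}\label{unred}
F_D=\widetilde F_{D\sqcup O},
\end{equation}
where $O$ is a circle without crossings that carries the base point.

\subsection{Connected sums}
Let $\mu:G\times G\to G$ be the multiplication. The following lemma refines the tensor product
formula for chain complexes \cite{Pu}. The chain complex does not see the value of $\psi$ on
ladybug faces, whereas the Burnside functor does. We therefore write down the edge assignment
explicitly.

\begin{lem}\label{signs}
Let $D=D_1\#D_2$ be the connected sum of two based diagrams at their base points, with the base
point on one of the two connecting arcs. For a suitable edge assignment, $\widetilde F_D$ is
isomorphic to $\mu(\widetilde F_{D_1}\times\widetilde F_{D_2})$ after a change of gauge.
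The isomorphism preserves the bigrading.
\end{lem}

\begin{proof}
In every resolution of $D$ both connecting arcs lie on the marked circle. So the unmarked
circles of $D_{(v_1,v_2)}$ are those of $(D_1)_{v_1}$ together with those of $(D_2)_{v_2}$.
Thus $\widetilde\Lambda(v_1,v_2)$ has the basis $x\wedge y$, where $x$ and $y$ are monomials
of $\widetilde\Lambda(v_1)$ and $\widetilde\Lambda(v_2)$, and the bidegrees add. An edge of the
cube has the form $(e_1,v_2)$ or $(v_1,e_2)$, and by the definition of the edge maps
\begin{equation}\label{edges}
\begin{aligned}
\partial_{(e_1,v_2)}(x\wedge y)&=\partial_{e_1}x\wedge y,\\
\partial_{(v_1,e_2)}(x\wedge y)&=(-1)^{|x|s(e_2)}\,x\wedge\partial_{e_2}y .
\end{aligned}
\end{equation}

Let $\epsilon_1,\epsilon_2$ be edge assignments for $D_1,D_2$, and put
$$\epsilon(e_1,v_2)=(-1)^{s(e_1)s(v_2)}\epsilon_1(e_1),\qquad
\epsilon(v_1,e_2)=\epsilon_2(e_2).$$
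We check that $\delta\epsilon=\psi_D$.

Consider a face $(f,v_2)$, where $f$ is a face of the cube of $D_1$. Its two arcs and the
circles they meet form a configuration isotopic in $S^2$ to that of $f$. Hence
$\psi_D(f,v_2)=\psi_{D_1}(f)$, also when $f$ is a ladybug. The sum of $s(e_1)$ over the four
edges of $f$ is even, since both paths around $f$ contain the same number of splits. So
$\delta\epsilon(f,v_2)=\delta\epsilon_1(f)=\psi_{D_1}(f)$. On a face $(v_1,f)$, both
$\delta\epsilon$ and $\psi_D$ equal $\psi_{D_2}(f)$, for the same reason.

On a face $(e_1,e_2)$ we have $\delta\epsilon=(-1)^{s(e_1)s(e_2)}$. By \eqref{edges}, the two
compositions around this face differ on $\widetilde\Lambda$ by the same sign. They send $1$ to
$\pm\partial_{e_1}1\wedge\partial_{e_2}1$. This is non--zero in $\widetilde\Lambda$, because at
most one of the two circles created by a split is marked. So the compositions on $\Lambda$ are
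non--zero too, and $\psi_D(e_1,e_2)=(-1)^{s(e_1)s(e_2)}$. Thus $\epsilon$ is an edge assignment.

Now define $\Phi:\widetilde\Lambda(v_1)\otimes\widetilde\Lambda(v_2)\to\widetilde\Lambda(v_1,v_2)$ by
$$\Phi(x\otimes y)=(-1)^{|x|s(v_2)}\,x\wedge y .$$
The map $\partial_e$ raises both the length of monomials and the function $s$ by $s(e)$. Hence
\eqref{edges} gives
\begin{align*}
\Phi(\partial_{e_1}x\otimes y)&=(-1)^{s(e_1)s(v_2)}\,\partial_{(e_1,v_2)}\Phi(x\otimes y),\\
\Phi(x\otimes\partial_{e_2}y)&=\partial_{(v_1,e_2)}\Phi(x\otimes y).
\end{align*}
In the basis $\Phi(x\otimes y)$, the matrices of the maps $\epsilon\partial$ are therefore those of
$\epsilon_1\partial\otimes1$ and $1\otimes\epsilon_2\partial$, with no further signs. These are the
edge correspondences of $\mu(\widetilde F_{D_1}\times\widetilde F_{D_2})$. The bijections on the
faces of the two functors preserve labels, so they agree by the uniqueness recalled in Section
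\ref{functor}. The lemma now follows from $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{kunneth}}
We have $(D_1\sqcup O)\#(D_2\sqcup O)=D_1\sqcup D_2\sqcup O$. By \eqref{unred}, it is enough to
treat reduced spectra of connected sums.

Let $D=D_1\#\cdots\#D_r$ and $F=\widetilde F_{D_1}\times\dots\times\widetilde F_{D_r}$, and let
$\mu:G^r\to G$ be the multiplication. By Lemma \ref{signs} and induction, $\widetilde F_D$ is
isomorphic to $\mu F$ after a change of gauge. For a based $G$--complex $Z$, Lemmas \ref{real} and
\ref{product} give
$$|\widetilde F_D|(Z)\simeq|F|(\mu^*Z)\simeq
\bigl(U(\widetilde F_{D_1})\wedge\dots\wedge U(\widetilde F_{D_r})\wedge\mu^*Z\bigr)_{hG^r},$$
naturally in $Z$.

For $r=2$ and $Z=G_+$ we have $\mu^*Z=(G^2/\ker\mu)_+$, and $\ker\mu$ is the diagonal subgroup.
This is the first formula. For $Z=S^{l\sigma}$ we have $\mu^*Z=S^{l\rho}$, and Lemma
\ref{real}(d) gives the second. The shifts by $n_-$ and the quantum gradings are additive.
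\qed

\subsection{Steenrod squares}
All the spectra $\X_l(L)$ have the same cellular cochain complex modulo $2$. Let
$\Sq_l=\sum_k\Sq_l^k$ be the total Steenrod square of $\X_l(L)$, acting on $\Kh(L;\F_2)$. Then
$\Sq^1_0$ and $\Sq^1_1$ are the even and the odd Bockstein operations. We write $\beta$ for their
sum, an operation studied by Putyra and Shumakovitch \cite{PS}.

\begin{cor}\label{cartan}
On $\Kh(L_1\sqcup L_2;\F_2)=\Kh(L_1;\F_2)\otimes\Kh(L_2;\F_2)$ we have
$$\Sq_l=\Bigl(1+\frac{\beta}{1+\beta}\otimes\frac{\beta}{1+\beta}\Bigr)^{l}\circ(\Sq_l\otimes\Sq_l).$$
In particular,
$$\Sq^2_l(x\otimes y)=\Sq^2_lx\otimes y+\Sq^1_lx\otimes\Sq^1_ly+x\otimes\Sq^2_ly
+l\,\beta x\otimes\beta y .$$
The same holds for the reduced homology of a connected sum.
\end{cor}

\begin{proof}
The cohomology of $\X_0(L)=\X_u(L)_{hG}$ is a module over $H^*(BG;\F_2)=\F_2[w]$, on which $w$ acts
nilpotently. By Lemma \ref{real}, $\X_l(L)$ is its Thom spectrum for the virtual representation
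$l\sigma-l$. The Thom isomorphism is the suspension isomorphism on each cell, so it is the
identification fixed above. Hence
$$\Sq_l=(1+w)^l\Sq_0 .$$
For $l=1$, the terms of degree one show that $w$ acts as $\beta$.

By Theorem \ref{kunneth}, $\X_l(L_1\sqcup L_2)$ is the Thom spectrum of $l\rho-l$ over
$\X_0(L_1)\wedge\X_0(L_2)$. Put $w'=\beta\otimes1$ and $w''=1\otimes\beta$. The total
Stiefel--Whitney class of $\rho$ acts as $1+w'+w''$, so
$$\Sq_l=(1+w'+w'')^l(\Sq_0\otimes\Sq_0)
=\Bigl(\frac{1+w'+w''}{(1+w')(1+w'')}\Bigr)^l(\Sq_l\otimes\Sq_l).$$
The fraction equals $1+w'w''(1+w')^{-1}(1+w'')^{-1}$. The reduced case is identical.
\end{proof}

\section{Alternating links}

\subsection{Non--split links}
We use three known facts about a non--split alternating link $L$.

\smallskip
(A1) The reduced even and odd Khovanov homologies of $L$ are free abelian. They are supported on
the same diagonal $j-2i=\delta_L$, where $\delta_L$ is the signature, up to a sign convention
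\cite{MO}, \cite[\S5]{ORS}. The unreduced odd homology is the sum of two copies of the reduced
one, with $j$ shifted by $\pm1$ \cite[Proposition 1.8]{ORS}. So it is free, and it is determined
by the Jones polynomial and the signature. Over any field, both unreduced homologies are supported
on the diagonals $j-2i=\delta_L\pm1$.

(A2) All non--zero torsion elements of $\Kh(L;\Z)$ have order two \cite{Sh1,Sh2}.

(A3) By Lee \cite{Lee},
$$h_L\equiv q^{\delta_L}(q+q^{-1})\sum_E(tq^2)^{2\lk(E,\,L\setminus E)}\pmod{1+tq^4},$$
where $E$ runs over the sublinks of $L$ that omit one fixed component.
\smallskip

Let $R=\Sigma^\infty G_+$. Spectra with $G$--action are modules over $R$, and
$\pi_0R=\Z[G]$. So a map between finite wedges of copies of $R$ is determined up to homotopy by a
matrix over $\Z[G]$, namely by the induced map on homology. Let $C$ be the cofibre of
$1+\tau:R\to R$.

\begin{lem}\label{thin}
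Let $L$ be a non--split alternating link. Then $\X_u^j(L)$ is equivariantly equivalent to a wedge
of spectra $\Sigma^iR$ and $\Sigma^iC$. Their multiplicities are the coefficients of $t^iq^j$ in
$h_L$ and in $b_L$, respectively.
\end{lem}

\begin{proof}
Let $X=\X_u^j(L)$ and let $K$ be its cellular chain complex. This is a finite complex of free
$\Z[G]$--modules. Its specializations at $\tau=1$ and $\tau=-1$ are dual to the even and the odd
Khovanov complexes. We first reduce $X$ to one matrix, and then diagonalize that matrix.

The residue fields of the maximal ideals of $\Z[G]$ are the fields $\F_p$, with $\tau=\pm1$. By
(A1), there is an $i$ such that the homology of $K$ with coefficients in each of them lies in
degrees $i$ and $i+1$. Locally, $K$ is therefore the sum of a contractible complex and a complex
of free modules in these two degrees. It follows that $K$ is exact in all other degrees, and that
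$$P_0=\ker(K_i\to K_{i-1}),\qquad P_1=\operatorname{coker}(K_{i+2}\to K_{i+1})$$
are projective. The two exact tails of $K$ show that $P_0$ and $P_1$ are stably free. After adding
copies of the identity of $\Z[G]$, we see that $K$ is homotopy equivalent to a complex
$$A:\Z[G]^m\longrightarrow\Z[G]^n$$
in degrees $i+1$ and $i$.

By the Hurewicz theorem, $\pi_iX=H_iX=\operatorname{coker}A$. Hence there is a map of $R$--modules
$\Sigma^iR^{\vee n}\to X$ which induces the inclusion of the lower term of this complex. The
homology of its cofibre is $\Z[G]^m$, in degree $i+1$ only. By the Hurewicz and Whitehead theorems,
the cofibre is $\Sigma^{i+1}R^{\vee m}$. So $X$ is the cofibre of the map
$\Sigma^iR^{\vee m}\to\Sigma^iR^{\vee n}$ with matrix $A$.

Evaluation at $\tau=\pm1$ identifies $\Z[G]$ with the ring of pairs of integers of equal parity.
Write $A=(A_+,A_-)$ accordingly. The cokernel of $A_+$ is $H_i\X_e^j(L)$, and its torsion is that of
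$\Kh^{i+1,j}(L;\Z)$. By (A2), after an integral change of bases we may assume that
$$A_+=\diag(I_d,\,2I_b,\,0),$$
where $b$ is the coefficient of $t^iq^j$ in $b_L$. Let $J=\diag(I_d,0,0)$. Then $A_-\equiv J$
modulo $2$. The cokernel of $A_-$ is free by (A1), so $A_-=PJQ^{-1}$ for some $P\in GL_n(\Z)$ and
$Q\in GL_m(\Z)$.

Over any commutative ring, the pairs of invertible matrices with $P_0J=JQ_0$ are those of the form
$$P_0=\begin{pmatrix}g&*\\0&g'\end{pmatrix},\qquad
Q_0=\begin{pmatrix}g&0\\ *&g''\end{pmatrix},$$
with $g,g',g''$ invertible and $g$ of size $d$. The reduction of $(P,Q)$ modulo $2$ is such a pair.
Since $GL_k(\Z)\to GL_k(\F_2)$ is onto, it lifts to such a pair $(P_0,Q_0)$ over $\Z$. Replacing
$(P,Q)$ by $(PP_0^{-1},QQ_0^{-1})$, we may assume that $P$ and $Q$ are congruent to the identity
modulo $2$. Then $(I,P)$ and $(I,Q)$ are invertible matrices over $\Z[G]$, and
$$(I,P)^{-1}A\,(I,Q)=(A_+,J)=\diag\bigl(I_d,\,(1+\tau)I_b,\,0\bigr).$$

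Thus $X$ is a wedge of $b$ copies of $\Sigma^iC$ and of some copies of $\Sigma^iR$ and
$\Sigma^{i+1}R$. Since $R_{hG}=S^0$ and $C_{hG}=M$ is rationally trivial, the latter are counted
by $\Kh^{*,j}(L;\Q)$.
\end{proof}

\subsection{Thom spectra over tori}
It remains to evaluate the formula of Theorem \ref{kunneth} on smash powers of $C$.

\begin{lem}\label{torus}
Let $\rho=\sigma_1\otimes\dots\otimes\sigma_k$. Then
$\Sigma^{-l}(C^{\wedge k}\wedge S^{l\rho})_{hG^k}$ is equivalent to the spectrum $Y_k$ of Theorem
\ref{alternating}.
\end{lem}

\begin{proof}
Let $S(2\sigma)$ be the circle with the antipodal action. The spectrum $\Sigma^\infty S(2\sigma)_+$
is the cofibre of $1-\tau:R\to R$. Smashing with $S^{\sigma-1}$ takes $R$ to $R$ and changes the
sign of $\tau$ on homology. Hence
$$C\simeq S(2\sigma)_+\wedge S^{\sigma-1}.$$
The group $G^k$ acts freely on $S(2\sigma)^k$, and the quotient is a torus $T^k$. The
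representation $\sigma_a$ descends to the pull--back of the M\"obius bundle $\lambda$ under the
$a$-th coordinate $f_a:T^k\to S^1$.

For $f\in H^1(T^k;\Z)=[T^k,S^1]$ put $x_f=f^*\lambda-1\in\KO(T^k)$, and write $x_a=x_{f_a}$. Our
spectrum is the Thom spectrum over $T^k$ of the virtual bundle
$$\xi=\sum_{a=1}^kx_a+l\Bigl(\prod_{a=1}^k(1+x_a)-1\Bigr).$$
The classes $x_f$ satisfy
\begin{equation}\label{ko}
2x_f=0,\qquad x_f^2=0,\qquad x_fx_gx_h=0,\qquad x_{f+g}=x_f+x_g+x_fx_g .
\end{equation}
The first relation holds because $\KO(S^1)=\Z/2$, and the second then follows from
$\lambda\otimes\lambda=1$. A triple product is pulled back from $\KO(S^3)=0$ along
$f\wedge g\wedge h$. The last relation holds because a real line bundle is determined by its first
Stiefel--Whitney class.

If $l$ is even, \eqref{ko} gives $\xi=\sum x_a$. The Thom spectrum of $\lambda-1$ over the circle
is $M$, so we obtain $M^{\wedge k}$.

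If $l$ is odd, \eqref{ko} gives $\xi=\sum_{a<b}x_ax_b$. It also shows that the pairing
$(f,g)\mapsto x_fx_g$ is additive in each variable and vanishes for $f=g$. With $g=f_3+\dots+f_k$
we get
$$\xi=x_{f_1+g}\,x_{f_2+g}+\sum_{3\le a<b}x_ax_b .$$
The classes $f_1+g,\ f_2+g,\ f_3,\dots,f_k$ are again coordinates on $T^k$. By induction, there
are coordinates in which
$$\xi=x_1x_2+x_3x_4+\dots+x_{2m-1}x_{2m},\qquad m=\lfloor k/2\rfloor .$$
Let $N$ be the Thom spectrum of $x_1x_2$ over $T^2$. The Thom spectrum of $\xi$ is $N^{\wedge m}$
for even $k$, and $N^{\wedge m}\wedge(S^0\vee S^1)$ for odd $k$.

Finally, let $\alpha_1,\alpha_2\in H^1(T^2;\F_2)$ be the reductions of $f_1,f_2$. The total
Stiefel--Whitney class of $x_1x_2$ is
$$\frac{1+\alpha_1+\alpha_2}{(1+\alpha_1)(1+\alpha_2)}=1+\alpha_1\alpha_2 .$$
So this bundle is orientable, and $N$ has cells of dimensions $0,1,1,2$ with vanishing cellular
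differential. Its $1$--skeleton is $S^0\vee S^1\vee S^1$. The top cell is attached by an element of
$\pi_1(S^0)=\{0,\eta\}$, which is $\eta$ because $\Sq^2$ of the Thom class is non--zero. Hence
$N\simeq C\eta\vee S^1\vee S^1$.
\end{proof}

\subsection{Proof of Theorem \ref{alternating}}
Insert the decompositions of Lemma \ref{thin} into the second formula of Theorem \ref{kunneth},
and expand the smash product. For any spectrum $Y$ with $G$--action, $(R\wedge Y)_{hG}\simeq Y$.
So a factor $R$ in the $a$-th place may be deleted, together with the $a$-th copy of $G$ and the
factor $\sigma_a$ of $\rho$. By Lemma \ref{torus}, a term with $k$ factors $C$ and total suspension
$i$ contributes $\Sigma^iY_k$. The number of such terms in quantum grading $j$ is $n_{ijk}$.
\qed

\subsection{Two pieces}
For $r=2$ we obtain Kar's conjecture, for all pairs of non--split alternating links.

\begin{cor}\label{kar}
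Let $L_1,L_2$ be non--split alternating links. The following numbers are equal:
\begin{itemize}
\item the number of summands $\Sigma^{i-2}\CP^2$ in $\X_o^j(L_1\sqcup L_2)$;
\item the number of summands $\Sigma^{i-2}(\RP^2\wedge\RP^2)$ in $\X_e^j(L_1\sqcup L_2)$;
\item the coefficient of $t^iq^j$ in $b_{L_1}b_{L_2}$.
\end{itemize}
For the positive torus links $L_1=T(2,m)$ and $L_2=T(2,n)$, the sum of these numbers over $i$ is
the number of pairs of integers $(a,a')$ with
$$0<2a<m,\qquad0<2a'<n,\qquad4(a+a')=j-m-n .$$
\end{cor}

\begin{proof}
Only $Y_0,Y_1,Y_2$ occur in Theorem \ref{alternating}, and the multiplicities of $Y_2$ are the
coefficients of $b_{L_1}b_{L_2}$. In the odd case $Y_0$ and $Y_1$ are wedges of spheres, and $Y_2$
contains one copy of $C\eta$. In the even case $Y_0=S^0$, $Y_1=M$ and $Y_2=M\wedge M$. In both cases
the number of summands is the rank of $\Sq^2$ on $\Kh^{i,j}(L_1\sqcup L_2;\F_2)$.

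The torsion of $\Kh(T(2,m);\Z)$ consists of one group $\Z/2$ in each bidegree $(2a+1,m+4a)$ with
$0<2a<m$ \cite{Kho}. Thus $b_{T(2,m)}=\sum_{0<2a<m}t^{2a}q^{m+4a}$, which gives the last claim.
\end{proof}

\begin{remark}
For the trefoil, $h=q+q^3+t^2q^5+t^3q^9$ and $b=t^2q^7$. The coefficient of $q^{14}$ in $(h+zb)^2$
is $2t^5+t^4z^2$, so Theorem \ref{alternating} recovers \eqref{trefoils}. For $m,n\ge3$ and
$j=m+n+8$ the number in Corollary \ref{kar} is exactly one; it was shown to be positive in
\cite{Kar}. For $j=m+n+2d$ with $d\ge3$, its stable value is $d/2-1$ if $d$ is even and $0$ if
$d$ is odd.
\end{remark}

\subsection{Proof of Theorem \ref{negative}}
Let $A$ be the two--bridge link with fraction $10/3$, which is $6^2_2$ in Rolfsen's table. Let $B$
be the connected sum of the Hopf link and the figure--eight knot. Both are non--split alternating
links with two components. Orient them so that their linking numbers are $3$ and $1$, respectively.
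Up to a sign and a half--integral power of the variable $u$, the Jones polynomials of $A$ and $B$
are the two sides of the identity
$$1-u+2u^2-2u^3+2u^4-u^5+u^6=(1+u^2)(1-u+u^2-u^3+u^4).$$

Put $L=A\#\bar A$ and $L'=B\#\bar B$, where the bar denotes the mirror image. These links are
non--split and alternating, and they have signature zero. Their Jones polynomials
$V_A(u)V_A(u^{-1})$ and $V_B(u)V_B(u^{-1})$ are equal. By (A1), they have isomorphic bigraded odd
Khovanov homology. By Theorem \ref{alternating} with $r=1$, their odd spectra are wedges of
spheres. Hence $\X_o^j(L)\simeq\X_o^j(L')$ for all $j$.

On the other hand, the numbers $\lk(E,L\setminus E)$ in (A3) are $0,3,-3,0$ for $L$ and $0,1,-1,0$
for $L'$. Setting $t=-q^{-4}$, we find
\begin{align*}
h_L(-q^{-4},q)&=(q+q^{-1})(q^{12}+2+q^{-12}),\\
h_{L'}(-q^{-4},q)&=(q+q^{-1})(q^{4}+2+q^{-4}).
\end{align*}
So $h_L\ne h_{L'}$. The polynomial $h+(1+t)b$ is the Poincar\'e polynomial of Khovanov homology
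over $\F_2$. It is determined by the odd homology, and so it is the same for $L$ and $L'$.
Therefore $b_L\ne b_{L'}$.

By the proof of Corollary \ref{kar}, the ranks of $\Sq^2$ on the cohomology of
$\X_o(L\sqcup T(2,3))$ and of $\X_o(L'\sqcup T(2,3))$ have the generating functions $t^2q^7b_L$ and
$t^2q^7b_{L'}$. These are different, so the two spectra differ in some quantum grading.
\qed

\end{document}
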